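\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\DeclareMathOperator{\NI}{NI}
\DeclareMathOperator{\re}{Re}

\title[Sharp index estimates]{Sharp index estimates for bubbling sequences of harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Along a sequence of harmonic maps from a closed Riemann surface which develops $L$ bubbles, index plus nullity is known to be eventually bounded by the sum of the same quantity over the weak limit and the bubbles. We show that this bound can always be lowered by $2L$, and that this is optimal for every domain, every $L$ and every target dimension $n\geq2$. For homogeneous targets it can be lowered by $nL$. We also decide whether it suffices to count those Jacobi fields of the limit which are continuous across the nodes. This is true for $n=2$, for homogeneous targets and for integrable limits with one bubble, but it is false in general for every $n\geq 3$. The improved bounds extend to two-dimensional conformally invariant variational problems.
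\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected Riemann surface with a conformal metric $g$, and let $N\subset\R^m$ be a smooth closed connected Riemannian manifold of dimension $n\geq 2$ with second fundamental form $A$. Harmonic maps $u\colon M\to N$ are the critical points of
\[
E(u)=\frac12\int_M|\nabla u|^2\,dv_g .
\]
At such a map the second variation is the bilinear form
\[
D^2E(u)(X,Y)=\int_M\big(\langle\nabla X,\nabla Y\rangle-\langle A_u(\nabla u,\nabla u),A_u(X,Y)\rangle\big)\,dv_g
\]
on $W^{1,2}(M,u^*TN)$. We write $\Ind(u)$ for its index and $\Nul(u)$ for the dimension of its kernel, the space of Jacobi fields. The sum
\[
\NI(u)=\Ind(u)+\Nul(u)
\]
is the largest dimension of a subspace on which $D^2E(u)\leq0$.

A sequence of harmonic maps $u_k$ with bounded energy has a subsequence which bubble converges to a harmonic map $\omega_0=u_0\colon M\to N$ and nonconstant harmonic spheres $\omega_1,\dots,\omega_L$, see \cite{sacks,ding,parker} and section \ref{sec.review}. It is known that
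\begin{align}
\liminf_{k\to\infty}\Ind(u_k)&\geq \Ind(u_0)+\sum_{i=1}^L\Ind(\omega_i),\label{eq.lower}\\
\limsup_{k\to\infty}\NI(u_k)&\leq \NI(u_0)+\sum_{i=1}^L\NI(\omega_i).\label{eq.old}
\end{align}
These are Theorems 1.1 and 1.2 of Hirsch and Lamm \cite{HL}. The lower bound also appears in the work of Karpukhin and Stern \cite{KS}. The upper bound was first proved by Yin \cite{yin2,yin1}, and Da Lio, Gianocca and Rivi\`ere \cite{DGR} obtained it for general conformally invariant problems.

A rational map $S^2\to S^2$ of degree $d$ has index $0$ and nullity $4d+2$. For such maps the two sides of \eqref{eq.old} therefore differ by $2L$. Our main result says that the difference is never smaller than this, whatever the target and the bubble tree.

\begin{theorem}\label{main1}
Let $u_k\colon M\to N$ be harmonic maps which bubble converge to $u_0$ and $L\geq1$ bubbles $\omega_1,\dots,\omega_L$. Then
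\begin{equation}\label{eq.main}
\limsup_{k\to\infty}\NI(u_k)\leq \NI(u_0)+\sum_{i=1}^L\NI(\omega_i)-2L .
\end{equation}
\end{theorem}

Symmetries of the target increase the difference. Let $\tilde N$ be the Riemannian universal cover of $N$ and put
\[
\kappa=\kappa(N)=\max\Big\{2,\ \min_{q\in\tilde N}\dim\big(\operatorname{Isom}(\tilde N)\cdot q\big)\Big\}.
\]
Thus $\kappa=n$ if $\tilde N$ is homogeneous. Theorem \ref{main1} is contained in the following statement.

\begin{theorem}\label{main2}
Under the assumptions of Theorem \ref{main1},
\begin{equation}\label{eq.main2}
\limsup_{k\to\infty}\NI(u_k)\leq \NI(u_0)+\sum_{i=1}^L\NI(\omega_i)-\kappa L .
\end{equation}
If $u_0$ is constant, then the term $\NI(u_0)=n$ may be replaced by $\kappa$.
\end{theorem}

These results suggest a stronger inequality. By the no-neck property \cite{parker}, the maps $\omega_0,\dots,\omega_L$ form a continuous map $u_\infty$ on a tree of surfaces. In this tree the point $\infty$ of each bubble is attached to a point of $M$ or of a bubble of larger scale. Let $\Nul(u_\infty)$ be the dimension of the space of tuples $(Z_0,\dots,Z_L)$ of Jacobi fields which agree at the attaching points. This requirement consists of $nL$ linear conditions, so
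\begin{equation}\label{eq.count}
\Nul(u_\infty)\geq\sum_{i=0}^L\Nul(\omega_i)-nL .
\end{equation}
In analogy with the semicontinuity of $h^0$ for holomorphic curves, one would expect the \emph{nodal inequality}
\begin{equation}\label{eq.nodal}
\limsup_{k\to\infty}\NI(u_k)\leq\sum_{i=0}^L\Ind(\omega_i)+\Nul(u_\infty).
\end{equation}
We call a harmonic map $\omega$ \emph{integrable} if the harmonic maps near $\omega$ form a smooth manifold of dimension $\Nul(\omega)$.

\begin{theorem}\label{main3}
The nodal inequality \eqref{eq.nodal} holds in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$;
\item[(ii)] $\tilde N$ is homogeneous;
\item[(iii)] $L=1$, and $u_0$ and $\omega_1$ are integrable.
\end{itemize}
\end{theorem}

In general \eqref{eq.nodal} is false. In fact, the constant $2$ in Theorem \ref{main1} cannot be improved even when all $nL$ matching conditions are independent.

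\begin{theorem}\label{main4}
Let $M$, $n\geq2$ and $L\geq1$ be arbitrary.
\begin{itemize}
\item[(i)] There are a real analytic target of dimension $n$ and a sequence as in Theorem \ref{main1} for which both \eqref{eq.main} and \eqref{eq.count} are equalities. The left hand side of \eqref{eq.nodal} then exceeds the right hand side by $(n-2)L$.
\item[(ii)] For each $\kappa\in\{2,\dots,n\}$, equality in \eqref{eq.main2} occurs for a target of dimension $n$ with $\kappa(N)=\kappa$.
\end{itemize}
\end{theorem}

We now describe the proof of Theorem \ref{main1}. Suppose that $Y$ is a Jacobi field of $u_k$ on a disc $D$ whose boundary lies in a neck, and that near $\partial D$ it is very close to a nonzero constant vector. Adding the discontinuous field $\one_DY$ to a variation hardly changes the second variation, if the latter is computed away from $\partial D$. Each such field therefore enlarges a nonpositive subspace by one dimension, up to a small error. We show that the right hand side of \eqref{eq.old} still bounds the dimension of the enlarged space.

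For a general target we use the fields $Y=\re(\alpha z^{\nu+1}\partial_zu_k)$ with $\alpha\in\C$, which come from conformal invariance. The main difficulty is that the exponent $\nu$ and the disc cannot be read off from the limit. A bubble may be branched at its node, constant components may occur, and the necks may have lengths of very different orders. We select the necks by comparing scales, and then find $\nu$ and the disc by a convexity argument for a Laurent series.
\medskip

The paper is organized as follows. Section \ref{sec.review} fixes the notation for bubble convergence. In section \ref{sec.neck} we construct the discs and the Jacobi fields. Section \ref{sec.space} introduces the enlarged space, and section \ref{sec.upper} contains the proofs of Theorems \ref{main1}--\ref{main3}. Theorem \ref{main4} is proved in section \ref{sec.sharp}. In section \ref{sec.general} we extend Theorems \ref{main1} and \ref{main2} to conformally invariant problems. The appendix contains a weighted Poincar\'e inequality.

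\begin{remark}
Versions of \eqref{eq.old} have been proved for Ginzburg--Landau and Sacks--Uhlenbeck approximations \cite{DG,DRS1,schlagenhauf} and for degenerating conformal structures \cite{DGR,DRS2}. These estimates add up the contributions of the components and subtract nothing at the nodes. We keep the conformal structure fixed and, unlike \cite{DGR}, assume smooth data.

Several ingredients have precedents. The use of a norm weighted by the energy density is taken from \cite{HL}, and related weights occur in \cite{DGR}. For harmonic maps, Proposition \ref{prop.decay} is a variant with a weaker exponent of Yin's gradient estimate \cite{yin1}. Rupflin \cite[Remark 4.3]{rupflin} observed, in a gluing construction, an eigenvalue of the order of the inverse neck length. Gao and Zhu \cite{GZ} join rotational Jacobi fields across a neck in order to produce negative directions for $\alpha$-harmonic spheres.
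\end{remark}

\section{Review of bubble convergence}\label{sec.review}
Index and nullity are conformally invariant, so we take $g$ to be flat near the points where energy concentrates. We write $|x-y|$ for the distance in $M$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$ may depend on the sequence but not on $k$. Small positive constants of this kind are called $c$. All statements are meant for large $k$, and we often omit the index $k$. It suffices to prove the upper bounds along some subsequence of any given subsequence, so we pass to subsequences freely.

By \cite{sacks,ding,parker} (see also \cite{LS}) there are points $p_i=p_i^k$ and radii $r_i=r_i^k\to0$, $1\leq i\leq L$, with the following properties. Here $m_i(z)=p_i+r_iz$.
\begin{itemize}
\item[(B1)] $(r_i+r_j+|p_i-p_j|)^2/(r_ir_j)\to\infty$ for $i\neq j$.
\item[(B2)] $u_k\to u_0$ in $C^\infty_{loc}(M\setminus\Sigma_0)$ and $u_k\circ m_i\to\omega_i$ in $C^\infty_{loc}(\C\setminus\Sigma_i)$. The set $\Sigma_0$ consists of the limits of the $p_j$. The set $\Sigma_i$ consists of the finite limits of $(p_j-p_i)/r_i$ for those $j$ with $r_j/r_i\to0$.
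\item[(B3)] $E(u_k)\to\sum_{i=0}^LE(\omega_i)$.
\end{itemize}
This is what we mean by bubble convergence. Let $I$ be the set of all $i\in\{0,\dots,L\}$ for which $\omega_i$ is nonconstant. Only $0$ can be missing from $I$.

We assign to $u_0$ a fixed point $p_0$ and a fixed radius $r_0>0$, and we put $B_i=B(p_i,r_i)$. After an affine reparametrization of each bubble and a suitable choice of $B_0$, we may assume for $i\in I$ that $\overline{B_i}$ corresponds to a disc which contains neither a point of $\Sigma_i$ nor a zero of $d\omega_i$. Hence
\begin{equation}\label{eq.core}
r_i|\nabla u_k|\geq c\quad\text{on }\overline{B_i},\qquad i\in I .
\end{equation}
We label the bubbles so that $r_0\geq r_1\geq\dots\geq r_L$, and we define
\[
d_i(x)=r_i+|x-p_i|,\qquad \rho=\min_{0\leq i\leq L}d_i,\qquad w_i=\frac{r_i\rho}{d_i^2},\qquad w=\max_{i\in I}w_i .
\]
The function $\rho$ is the local length scale, and $w_i$ measures closeness to the $i$-th component. Clearly
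\begin{equation}\label{eq.wi}
w_i\leq\min\{r_i/d_i,\ \rho/d_i\}\leq1 .
\end{equation}
The function $w_0$ is comparable to $\rho$. For $i\geq1$, (B1) shows that $w_i\circ m_i$ converges locally uniformly to $\min\{1+|z|,\dist(z,\Sigma_i)\}/(1+|z|)^2$. So the set $\{w_i\geq\delta\}$, seen on the $i$-th component, stays in a compact subset of $M\setminus\Sigma_0$ or $\C\setminus\Sigma_i$, and it exhausts this domain as $\delta\to0$. For different $i$ these sets are eventually disjoint, because $w_iw_j\leq r_ir_j/\max\{d_i,d_j\}^2\to0$.

By (B2) and (B3), the energy in $\{w<\delta\}$ tends to zero as $k\to\infty$ and then $\delta\to0$. On $B(x,c\rho(x))$ the functions $\rho$ and $w$ are comparable to their values at $x$. The $\varepsilon$-regularity theorem and (B2) therefore give
\begin{equation}\label{eq.small}
\rho|\nabla u_k|\lesssim1,\qquad \lim_{\delta\to0}\limsup_{k\to\infty}\sup_{\{w<\delta\}}\rho|\nabla u_k|=0 .
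\end{equation}

We write the integrand of the second variation as
\[
q_u(X,Y)=\langle\nabla X,\nabla Y\rangle+b_u(X,Y).
\]
Besides bubble convergence, the proof of Theorem \ref{main2} uses only the following facts. We state them in a form which remains true in section \ref{sec.general}. A dot denotes the complex bilinear product on $\C^m$.

\begin{lemma}\label{lem.facts}
Let $u$ be harmonic near a closed disc $\overline D\subset\C$. With constants depending only on $N$, we have:
\begin{itemize}
\item[(H1)] $|\Delta u|\lesssim|\nabla u|^2$, and $u_z\cdot u_z$ is holomorphic.
\item[(H2)] $|b_u(X,X)|\lesssim|\nabla u|^2|X|^2+|\nabla u||X||\nabla X|$.
\item[(H3)] $\Delta\log(|u_z|^2+\varepsilon)\geq-C|\nabla u|^2$ for every $\varepsilon>0$.
\item[(H4)] If $h$ is holomorphic, then $\re(hu_z)$ is a Jacobi field. So is the projection to $N$ of a Killing field of $\tilde N$ evaluated along a lift of $u$.
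\item[(H5)] If $Y$ is a Jacobi field on $\overline D$ and $V\in W^{1,2}(D,u^*TN)$, then
\[
\Big|\int_Dq_u(Y,V)\Big|\lesssim\int_{\partial D}\big(|\nabla Y|+|\nabla u||Y|\big)|V| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(H1) and (H2) are standard, and (H5) is an integration by parts. The fields in (H4) are derivatives of families of harmonic maps, obtained by composing with a local conformal flow or with a flow of isometries.

For (H3), note that $s=u_z$ satisfies $\nabla^N_{\bar z}s=0$. The pulled back Levi-Civita connection $\nabla^N$ is metric and has curvature $O(|\nabla u|^2)$. Hence
\[
\partial_z\partial_{\bar z}|s|^2\geq|\nabla^N_zs|^2-C|\nabla u|^2|s|^2,\qquad \big|\partial_z|s|^2\big|\leq|\nabla^N_zs||s| ,
\]
and (H3) follows from the chain rule.
\end{proof}

\section{Jacobi fields on the necks}\label{sec.neck}
\subsection{Decay of the gradient}
The following estimate holds on all of $M$, including the regions which converge to constant components.

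\begin{proposition}\label{prop.decay}
We have $\rho|\nabla u_k|\lesssim w^{1/2}$.
\end{proposition}
\begin{proof}
Suppose that the maximum of $\rho|\nabla u_k|w^{-1/2}$, attained at $x_k$, tends to infinity. Put $s_k=\rho(x_k)$ and $\varepsilon_k=s_k|\nabla u_k|(x_k)$. By \eqref{eq.small} we have $w(x_k)\to0$, and then also $\varepsilon_k\to0$. Maximality gives
\begin{equation}\label{eq.max}
\frac{s_k}{\varepsilon_k}|\nabla u_k|(x)\leq\frac{s_k}{\rho(x)}\Big(\frac{w(x)}{w(x_k)}\Big)^{1/2}\leq\Big(\frac{s_k}{\rho(x)}\Big)^{1/2}\max_j\frac{d_j(x_k)}{d_j(x)} .
\end{equation}

Assume first that $s_k\to0$, and let $v_k(z)=(u_k(x_k+s_kz)-u_k(x_k))/\varepsilon_k$. For each $j$ we may assume that $d_j(x_k)/s_k$ either tends to infinity or stays bounded. In the second case $j\geq1$, and $w_j(x_k)\to0$ implies $r_j/s_k\to0$. Thus $d_j(x_k+s_kz)/s_k\to|z-a_j|$ for some $a_j\neq0$. These points form a nonempty finite set $\Sigma$.

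By \eqref{eq.max}, the gradients $\nabla v_k$ are locally bounded on $\C\setminus\Sigma$. Moreover $|\Delta v_k|\lesssim\varepsilon_k|\nabla v_k|^2$. So $v_k$ converges in $C^1_{loc}(\C\setminus\Sigma)$ to an $\R^m$-valued harmonic function $v$ with
\[
|\nabla v(0)|=1,\qquad |\nabla v|\lesssim\dist(\cdot,\Sigma)^{-1/2}+\dist(\cdot,\Sigma)^{-3/2}.
\]
The holomorphic function $v_z$ tends to zero at infinity and has at most a simple pole at each $a\in\Sigma$. Its residue $\xi$ at $a$ is a real vector, since $v$ is real and single valued. The function $\partial_zv_k\cdot\partial_zv_k$ is holomorphic on a whole disc around $a$. Integration over a small circle therefore gives
\[
2\pi i\,\xi\cdot\xi=\lim_{k\to\infty}\oint(z-a)\,\partial_zv_k\cdot\partial_zv_k\,dz=0 .
\]
Hence $\xi=0$. Liouville's theorem yields $v_z=0$, a contradiction.

If $s_k\geq c$, then $(u_k-u_k(x_k))/\varepsilon_k$ converges in the same way to a nonconstant harmonic function on $M\setminus\Sigma_0$, with gradient $O(\dist(\cdot,\Sigma_0)^{-3/2})$. The residue argument removes its singularities. This is impossible on a closed surface.
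\end{proof}

\subsection{A dominant Laurent coefficient}
On cylinders we use the coordinate $\zeta=t+i\theta$.

\begin{lemma}\label{lem.laurent}
Given $\Lambda\geq1$ and $C_0>0$, there is $c>0$ such that the following holds for all large $S$. Let $f\colon[S,16\Lambda S]\times S^1\to\C^m$ be smooth with
\[
|\partial_{\bar\zeta}f|\leq C_0|f|^2,\qquad e^{-\Lambda t}\leq\max_\theta|f(t,\theta)|\leq e^{-t/3}.
\]
Then there are an integer $\nu\geq1$, a number $\tau\in[2S,3S]$ and a vector $a\in\C^m\setminus\{0\}$ such that
\[
|e^{\nu\zeta}f-a|\leq e^{-cS}|a|\qquad\text{for }|t-\tau|\leq3 .
\]
\end{lemma}
\begin{proof}
We begin as in Carleman's similarity principle. Write $\partial_{\bar\zeta}f=\Theta f$ with a measurable matrix function satisfying $|\Theta|\leq C_0e^{-S/3}$. Convolution with $\frac1{2\pi}\coth(\zeta/2)$ defines a right inverse $\mathcal C$ of $\partial_{\bar\zeta}$ on our cylinder, and its norm on $L^\infty$ is $O(S)$. By contraction, the equation $G=\mathrm{Id}-\mathcal C(G\Theta)$ has a solution with $|G-\mathrm{Id}|\lesssim Se^{-S/3}$. Then $h=Gf$ is holomorphic, and we expand it as $h=\sum_{j\in\mathbb Z}h_je^{j\zeta}$.

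On $(S,16\Lambda S)$ the function
\[
\varphi(t)=\max_j\,(\log|h_j|+jt)
\]
is convex and locally piecewise affine, with integer slopes. Cauchy's estimate and summation of two geometric series give
\[
e^{\varphi(t)}\leq\max_\theta|h(t,\theta)|\lesssim e^{\varphi(t-1)}+e^{\varphi(t+1)},
\]
whenever the terms are defined. Thus $\varphi(t)\leq1-t/3$ for all $t$, and $\varphi(t_1)\geq-4\Lambda S$ for some $t_1\in\{3S,3S+2\}$.

In particular $\varphi(15\Lambda S)<\varphi(t_1)$. By convexity, all slopes to the left of $t_1$ are negative. It follows that $\varphi(2S)\geq-4\Lambda S$. Since $\varphi\leq0$ on $(S,2S)$, all slopes to the right of $2S$ are at least $-4\Lambda$.

So $\varphi$ has at most $4\Lambda$ different slopes on $[2S,3S]$. Put $\ell=S/(8\Lambda)$. There is an interval $[\tau-\ell,\tau+\ell]\subset[2S,3S]$ on which $\varphi(t)=\log|h_{-\nu}|-\nu t$ for some $\nu\geq1$. Let $a=h_{-\nu}$. Comparing the other terms with this one at the endpoints, we get
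\[
|h_j|e^{(j+\nu)t}\leq e^{-|j+\nu|(\ell-3)}|a|\qquad\text{for }|t-\tau|\leq3 .
\]
Now sum over $j\neq-\nu$ and use $f=G^{-1}h$.
\end{proof}

\subsection{Choice of the discs}
Let $J=I\setminus\{\min I\}$. We shall construct one disc for each $i\in J$. The positive numbers
\[
t_{ij}=\log\frac{r_i+r_j+|p_i-p_j|}{r_i}
\]
satisfy $t_{il}\leq t_{ij}+t_{jl}$. For $j<i$ we have $t_{ij}\geq t_{ji}$, and hence $t_{ij}\to\infty$ by (B1). For $i\in J$ put
\[
T_i=\min\{t_{ij}:j\in I,\ j<i\}.
\]
Then $T_i\to\infty$ and $r_ie^{T_i}\lesssim1$. We may assume that the minimum is attained at an index $i^*$ independent of $k$, and that $t_{ij}/T_i$ converges in $[0,\infty]$ for $0\leq j\leq L$. We define the cluster of $i$ by
\[
C_i=\{j:t_{ij}/T_i\to0\}.
\]
The definition of $T_i$ and the inequality $t_{i0}\geq T_i-C$ show that $i\in C_i\subset\{i,\dots,L\}$. Fix $\gamma\in(0,1)$ smaller than all nonzero limits of the ratios $t_{ij}/T_i$. Then
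\begin{equation}\label{eq.gap}
r_j+|p_j-p_i|\leq r_ie^{o(T_i)}\ \text{ if }j\in C_i,\qquad r_j+|p_j-p_i|\geq r_ie^{\gamma T_i}\ \text{ if }j\notin C_i .
\end{equation}

Near $p_i$ we use the coordinates $z=x-p_i=r_ie^\zeta$. The disc $\{t\leq T_i/2\}$ shrinks to a point, so it lies in the flat part of $M$. Let $f=\partial_\zeta u_k=z\,\partial_zu_k$.

We first bound $f$ from below. Integrate (H3) over $B(p_i,r_ie^t)$. Since the energy is bounded, the mean of $\log(|\partial_zu_k|^2+\varepsilon)$ over the boundary circle has $t$-derivative at least $-C$. Starting from \eqref{eq.core} at $t=0$ and letting $\varepsilon\to0$, we find $\Lambda\geq1$, independent of $k$ and $i$, with
\begin{equation}\label{eq.flower}
\max_\theta|f(t,\theta)|\geq e^{-\Lambda t}\qquad\text{for }1\leq t\leq T_i/2 .
\end{equation}

Next put $\sigma=\gamma/(32\Lambda)$ and let $\sigma T_i\leq t\leq\gamma T_i/2$. By \eqref{eq.gap}, the function $d_j$ is comparable to $r_ie^t$ if $j\in C_i$, and $d_j\geq\frac12r_ie^{\gamma T_i}$ otherwise. So $\rho$ is comparable to $r_ie^t$, and \eqref{eq.wi} gives $w\lesssim e^{-t+o(T_i)}$. Proposition \ref{prop.decay} now implies
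\begin{equation}\label{eq.fupper}
|f|\leq e^{-t/3}\qquad\text{for }\sigma T_i\leq t\leq\gamma T_i/2 .
\end{equation}

Given a number $\tau_i$, we write
\[
D_i=B(p_i,r_ie^{\tau_i}),\qquad\Gamma_i=\partial D_i,\qquad K_i=\{\tau_i-1\leq t\leq\tau_i\}.
\]
Norms on the circle $\Gamma_i$ and on the collar $K_i$ refer to the metric $dt^2+d\theta^2$.

\begin{proposition}\label{prop.fields}
For each $i\in J$ there are $\tau_i\in[2\sigma T_i,4\sigma T_i]$, a $\kappa$-dimensional space $\mathcal Y_i$ of Jacobi fields of $u_k$ on $\overline{D_i}$, and an injective linear map $\mathcal Y_i\to\R^m$, $Y\mapsto y$, such that
\begin{equation}\label{eq.fields}
\|Y-y\|_{L^\infty(K_i)}+\|\nabla Y\|_{L^2(K_i)}+\|\nabla Y\|_{L^2(\Gamma_i)}\lesssim e^{-cT_i}|y| .
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $\kappa=2$. By (H1), \eqref{eq.flower} and \eqref{eq.fupper}, Lemma \ref{lem.laurent} applies with $S=\sigma T_i$. The function
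\[
\psi=e^{\nu\zeta}f=r_i^{-\nu}z^{\nu+1}\partial_zu_k
\]
is smooth on the whole disc. It satisfies $|\psi-a|+|\partial_{\bar\zeta}\psi|\lesssim e^{-cT_i}|a|$ for $|t-\tau|\leq3$. The interior $L^2$-estimate for $\partial_{\bar\zeta}$ gives the same bound for the $L^2$-norm of $\nabla\psi$ on $\{|t-\tau|\leq2\}$. By Fubini's theorem it also holds for $\|\nabla\psi\|_{L^2(\Gamma_i)}$ with a suitable $\tau_i\in[\tau,\tau+1]$.

By (H1), the function $\psi\cdot\psi$ is holomorphic on the disc and vanishes at its center. Its mean over $\Gamma_i$ is therefore zero, and so $|a\cdot a|\lesssim e^{-cT_i}|a|^2$. For $\alpha\in\C$ let $Y=\re(\alpha\psi)$ and $y=\re(\alpha a)$. Then $Y$ is a Jacobi field by (H4), and
\[
|y|^2=\tfrac12|\alpha|^2|a|^2+\tfrac12\re(\alpha^2a\cdot a)\geq\tfrac14|\alpha|^2|a|^2 .
\]
These fields form the required two-dimensional space.

If $\kappa>2$, take $\tau_i=2\sigma T_i$. By \eqref{eq.fupper} we have $|\nabla u_k|\lesssim e^{-cT_i}$ on $K_i$. Since $N$ is compact, we can lift $u_k|_{\overline{D_i}}$ to $\tilde N$ in such a way that the images of $K_i$ converge to a point. Choose a $\kappa$-dimensional space of Killing fields on which evaluation at this point is injective. Let $\mathcal Y_i$ consist of the associated Jacobi fields from (H4), and let $y=Y(\tau_i,0)$. The norm of the Killing field is then bounded by $C|y|$. Hence $|\nabla Y|\lesssim e^{-cT_i}|y|$ on $K_i$, which gives \eqref{eq.fields}.
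\end{proof}

We also need to know how the discs lie relative to the components and to each other.

\begin{lemma}\label{lem.position}
Let $i,l\in J$ and $j\in I$.
\begin{itemize}
\item[(a)] We have $w_j\lesssim e^{-cT_i}$ on $(M\setminus D_i)\cup K_i$ if $j\in C_i$, and on $\overline{D_i}$ if $j\notin C_i$. In particular $B_j\subset D_i\setminus K_i$ in the first case, and $B_j\cap\overline{D_i}=\emptyset$ in the second.
\item[(b)] Let $l<i$. Then $\overline{D_i}\subset D_l\setminus K_l$ if $i\in C_l$, and $\overline{D_i}\cap\overline{D_l}=\emptyset$ otherwise.
\item[(c)] If $l\neq i$ and $C_l$ contains exactly one of $i$ and $i^*$, then $l<i$ and $T_l\leq2T_i/\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R_i=r_ie^{\tau_i}$ be the radius of $D_i$, and note that $\tau_i\leq\gamma T_i/8$.

(a) By \eqref{eq.wi} and \eqref{eq.gap}, we have $w_j\leq r_j/d_j\lesssim e^{o(T_i)-\tau_i}$ in the first case. In the second case $w_j\leq d_i/d_j\lesssim e^{\tau_i-\gamma T_i}$. The last assertion follows since $w_j\geq c$ on $B_j$.

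(b) As $l\notin C_i$, we have $R_i=o(r_l+|p_l-p_i|)$. If $i\in C_l$, then $r_l+|p_l-p_i|=o(R_l)$, which gives the inclusion. If $i\notin C_l$, then $r_i\leq r_l$ implies $|p_l-p_i|\geq r_l(e^{\gamma T_l}-1)$. So $R_i+R_l=o(|p_l-p_i|)$.

(c) Write $\{i,i^*\}=\{j,j'\}$ with $j\in C_l$ and $j'\notin C_l$. Then $l\leq j\leq i$, and
\[
\gamma T_l\leq t_{lj'}\leq t_{lj}+t_{jj'}\leq o(T_l)+T_i .\qedhere
\]
\end{proof}

\section{Definition of the enlarged space and its scalar product}\label{sec.space}
\begin{definition}
Let $Z$ be a section of $u_k^*TN$ which is of class $W^{1,2}$ on the complement of finitely many disjoint circles. With $\nabla Z$ computed on this complement, we set
\[
\|Z\|_k^2=\int_M\big(|\nabla Z|^2+|\nabla u_k|^2|Z|^2\big),\qquad Q_k(Z)=\int_Mq_{u_k}(Z,Z).
\]
We denote by $\mathcal H_k$ the space of all fields
\begin{equation}\label{eq.Z}
Z=X+\sum_{i\in J}\one_{D_i}Y_i,\qquad X\in W^{1,2}(M,u_k^*TN),\quad Y_i\in\mathcal Y_i .
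\end{equation}
\end{definition}

The circles $\Gamma_i$ are disjoint by Lemma \ref{lem.position}(b). So the inner and outer traces of $Z$ on $\Gamma_i$ satisfy $Z^--Z^+=Y_i$, and by \eqref{eq.fields} the decomposition \eqref{eq.Z} is unique. The next lemma controls the jumps. It also shows that $\|\cdot\|_k$ is a norm on $\mathcal H_k$, and this norm comes from a scalar product.

\begin{lemma}\label{lem.jump}
For all $Z\in\mathcal H_k$, $i\in J$ and $\delta>0$ we have
\begin{align}
|y_i|+\|Z^\pm\|_{L^2(\Gamma_i)}&\lesssim T_i\|Z\|_k,\label{eq.jump}\\
\int_{\{w<\delta\}}|\nabla u_k|^2|Z|^2&\lesssim\delta^{1/4}\|Z\|_k^2 .\label{eq.tight}
\end{align}
\end{lemma}
\begin{proof}
Let $\eta_i$ be the continuous function which equals $1$ on $D_i\setminus K_i$, is affine in $t$ on $K_i$, and vanishes outside $D_i$. Put
\[
F=X+\sum_{i\in J}\eta_i(Y_i-y_i)\in W^{1,2}(M,\R^m),\qquad G=\sum_{i\in J}\one_{K_i}(1-\eta_i)(Y_i-y_i).
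\]
Then
\begin{equation}\label{eq.split}
Z=F+G+\sum_{l\in J}\one_{D_l}y_l .
\end{equation}
Let $\mu=\max_i|y_i|/T_i$. By \eqref{eq.fields} we have $\|G\|_{L^\infty}+\|\nabla G\|_{L^2}=o(1)\mu$. Hence $\|\nabla F\|_{L^2}\leq\|Z\|_k+o(1)\mu$.

Write $(\cdot)_j$ for the mean over $B_j$. Lemma \ref{lem.position}(a) and \eqref{eq.core} give
\begin{equation}\label{eq.means}
(Z)_j=(F)_j+\sum_{l:\,j\in C_l}y_l,\qquad|(Z)_j|\lesssim\|Z\|_k\qquad(j\in I).
\end{equation}
The balls $B_i$ and $B_{i^*}$ have radius at least $r_i$ and lie in $B(p_i,r_ie^{T_i})$. By \eqref{eq.bmo} it follows that $|(F)_i-(F)_{i^*}|\lesssim T_i\|\nabla F\|_{L^2}$. We subtract the identities \eqref{eq.means} for $j=i$ and $j=i^*$. The vector $y_i$ occurs only in the first of them, and the other vectors which do not cancel are described by Lemma \ref{lem.position}(c). Therefore
\[
\frac{|y_i|}{T_i}\lesssim\|Z\|_k+o(1)\mu+\sum_{l\in J,\ l<i}\frac{|y_l|}{T_l}.
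\]
Induction on $i$ yields $\mu\lesssim\|Z\|_k+o(1)\mu$. We conclude that
\[
\mu+\|\nabla F\|_{L^2}+\|G\|_{L^\infty}\lesssim\|Z\|_k .
\]

By \eqref{eq.split}, \eqref{eq.means} and Lemma \ref{lem.position}(b), we have $Z^-=F-(F)_i+(Z)_i+G$ on $\Gamma_i$. The scale invariant trace inequality on $D_i$ and \eqref{eq.bmo} give $\|F-(F)_i\|_{L^2(\Gamma_i)}\lesssim T_i\|\nabla F\|_{L^2}$. Since $Z^+=Z^--Y_i$, this proves \eqref{eq.jump}.

Now fix $j\in I$. Let $U_l=M\setminus D_l$ if $j\in C_l$, and $U_l=D_l$ otherwise. By \eqref{eq.split} and \eqref{eq.means},
\[
|Z|\leq|F-(F)_j|+|(Z)_j|+|G|+\sum_{l\in J}\one_{U_l}|y_l| .
\]
On $U_l$, Lemma \ref{lem.position}(a) gives $w_j^{1/4}|y_l|^2\lesssim e^{-cT_l}T_l^2\|Z\|_k^2\lesssim\|Z\|_k^2$. With Lemma \ref{lem.poincare} we obtain
\[
\int_Mw_j^{3/4}\rho^{-2}|Z|^2\lesssim\|Z\|_k^2 .
\]
On $\{w<\delta\}$, Proposition \ref{prop.decay} gives $|\nabla u_k|^2\lesssim\delta^{1/4}\sum_{j\in I}w_j^{3/4}\rho^{-2}$. This proves \eqref{eq.tight}.
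\end{proof}

We can now show that the added fields hardly affect the second variation.

\begin{lemma}\label{lem.null}
There are $\varepsilon_k\to0$ such that every $Z$ as in \eqref{eq.Z} satisfies
\[
|Q_k(Z)-D^2E(u_k)(X,X)|\leq\varepsilon_k\|Z\|_k^2 .
\]
\end{lemma}
\begin{proof}
Any two of the discs are nested or disjoint. Expanding $Q_k(Z)$ therefore gives
\[
Q_k(Z)=D^2E(u_k)(X,X)+\sum_{i\in J}\int_{D_i}q_{u_k}(Y_i,V_i),\qquad V_i=2X+Y_i+2\sum_{l:\,D_l\supsetneq D_i}Y_l .
\]
The field $V_i$ belongs to $W^{1,2}(D_i,u_k^*TN)$, and its trace is $Z^++Z^-$. By (H5), \eqref{eq.fupper}, \eqref{eq.fields} and \eqref{eq.jump}, the $i$-th integral is bounded in absolute value by
\[
Ce^{-cT_i}|y_i|\,\|Z^++Z^-\|_{L^2(\Gamma_i)}\lesssim T_i^2e^{-cT_i}\|Z\|_k^2 .\qedhere
\]
\end{proof}

\section{Improved index upper bounds}\label{sec.upper}
\subsection{Convergence on the base and the bubbles}
We first extend the semicontinuity \eqref{eq.old} to discontinuous fields.

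\begin{proposition}\label{prop.limit}
Let $W_k$ be $\ell$-dimensional spaces of sections of $u_k^*TN$ which are of class $W^{1,2}$ away from finitely many circles on which $w\to0$ uniformly. Assume that $\|\cdot\|_k$ is a norm on $W_k$, that $Q_k\leq\varepsilon_k\|\cdot\|_k^2$ on $W_k$ with $\varepsilon_k\to0$, and that
\begin{equation}\label{eq.tight2}
\lim_{\delta\to0}\limsup_{k\to\infty}\sup_{Z\in W_k,\ \|Z\|_k=1}\int_{\{w<\delta\}}|\nabla u_k|^2|Z|^2=0 .
\end{equation}
Then $\ell\leq\sum_{i\in I}\NI(\omega_i)$.
\end{proposition}
\begin{proof}
Choose linear isometries $\R^\ell\to W_k$, $\xi\mapsto Z^k(\xi)$. Fix $i\in I$ and view $Z^k(\xi)$ on the $i$-th component. On any compact subset of $M\setminus\Sigma_0$ or $\C\setminus\Sigma_i$ this field eventually has no jumps. Its gradient is bounded in $L^2$, and its mean over $B_i$ is bounded by \eqref{eq.core}. So it converges weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$ to a section $Z_i(\xi)$ of $\omega_i^*TN$, which depends linearly on $\xi$. A function with square integrable gradient on a punctured disc is of class $W^{1,2}$ on the disc. Hence $Z_i(\xi)$ is of class $W^{1,2}$ on $M$ or $S^2$.

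By \eqref{eq.tight2}, (H2) and the Cauchy--Schwarz inequality, the set $\{w<\delta\}$ contributes arbitrarily little to the two integrals below. The local convergence and conformal invariance therefore give
\[
\int_Mb_{u_k}(Z^k,Z^k)\to\sum_{i\in I}\int b_{\omega_i}(Z_i,Z_i),\qquad\int_M|\nabla u_k|^2|Z^k|^2\to\sum_{i\in I}\int|\nabla\omega_i|^2|Z_i|^2 .
\]
The Dirichlet integral is weakly lower semicontinuous, so
\[
\sum_{i\in I}D^2E(\omega_i)(Z_i,Z_i)\leq\liminf_{k\to\infty}Q_k(Z^k)\leq0 .
\]

Suppose that $|\xi|=1$ and that all $Z_i(\xi)$ vanish. Then the two limits above are zero. Hence $\int|\nabla Z^k|^2\to1$ and $Q_k(Z^k)\to1$, contrary to our assumption. Thus $\xi\mapsto(Z_i(\xi))_{i\in I}$ is injective, and the direct sum of the forms $D^2E(\omega_i)$ is nonpositive on its image.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Suppose that $\NI(u_k)\geq\ell$ along a subsequence. Choose $\ell$-dimensional spaces $V_k\subset W^{1,2}(M,u_k^*TN)$ on which $D^2E(u_k)\leq0$. The spaces
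\[
W_k=V_k\oplus\bigoplus_{i\in J}\one_{D_i}\mathcal Y_i
\]
have dimension $\ell+\kappa|J|$. By Lemmas \ref{lem.position}(a), \ref{lem.jump} and \ref{lem.null} they satisfy the assumptions of Proposition \ref{prop.limit}. Hence
\[
\ell+\kappa|J|\leq\sum_{i\in I}\NI(\omega_i).
\]
If $u_0$ is nonconstant, then $|J|=L$. Otherwise $I=\{1,\dots,L\}$ and $|J|=L-1$. This proves both assertions of Theorem \ref{main2}, since $\kappa\leq n$. Theorem \ref{main1} follows because $\kappa\geq2$.
\end{proof}

\subsection{The nodal inequality}
\begin{proof}[Proof of Theorem \ref{main3}]
In cases (i) and (ii) we have $\kappa=n$, and the claim follows from \eqref{eq.main2} and \eqref{eq.count}. Consider case (iii). If $u_0$ is constant, the right hand side of \eqref{eq.nodal} equals $\NI(\omega_1)$, and Theorem \ref{main2} applies again. So let $u_0$ be nonconstant. We write $P(q)$ for the orthogonal projection onto $T_qN$ and $\Pi$ for the nearest point projection onto $N$.
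\medskip

\emph{Step 1: nearby harmonic maps.} Put $R=\sqrt{r_1}$ and $D=B(p_1,R)$. Let $M_0=M$, and let $M_1$ be the round sphere. The sets $\Omega_0=M\setminus D$ and $\Omega_1=m_1^{-1}(D)$ are complements in $M_i$ of discs of radius comparable to $R$, with centers $x_0=p_1$ and $x_1=\infty$. We regard $u_k$ as a map on each of them. Since $w\lesssim\max\{d_1,r_1/d_1\}$, Proposition \ref{prop.decay} gives
\[
|\nabla u_k|\lesssim\dist(\cdot,x_i)^{-1/2}
\]
on $\Omega_i$, and also up to the circle of half the radius.

Let $q$ be a value of $u_k$ on $\partial D$. Let $\chi$ be a cut-off function which equals $1$ on $\Omega_i$ and vanishes inside that smaller circle. Define $v_i=\Pi(q+\chi(u_k-q))\colon M_i\to N$. This map is harmonic on $\Omega_i$. On the remaining disc it satisfies $|\nabla v_i|\lesssim R^{-1/2}$ and $|\Delta v_i|\lesssim R^{-3/2}$. Hence
\[
\|P(v_i)\Delta v_i\|_{L^{6/5}}\lesssim R^{1/6}.
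\]
The gradient bound and (B2) imply $v_i\to\omega_i$ in $W^{1,3}$. The normal part of $\Delta v_i$ is quadratic in $\nabla v_i$, so we also have $v_i\to\omega_i$ in $W^{2,6/5}$.

We now use a Lyapunov--Schmidt reduction. Write the maps near $\omega_i$ as $v=\Pi(\omega_i+\xi)$ with $\xi\in W^{2,6/5}(M_i,\omega_i^*TN)$, and let $\mathcal F(\xi)=P(\omega_i)P(v)\Delta v\in L^{6/5}$. The derivative of $\mathcal F$ at $0$ is, up to sign, the Jacobi operator. Let $\pi$ be the $L^2$-projection onto its kernel $\mathcal J_i$. Then $\Phi(\xi)=(\pi\xi,(1-\pi)\mathcal F(\xi))$ is a local diffeomorphism. The harmonic maps near $\omega_i$ lie in $\Phi^{-1}(\mathcal J_i\times\{0\})$, and by integrability they fill a neighbourhood of $0$ in this manifold.

Replace the second component of $\Phi$ at $v_i$ by zero. Using $W^{2,6/5}\subset W^{1,3}\subset C^0$, we obtain harmonic maps $\omega_i^k\to\omega_i$ with
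\begin{equation}\label{eq.close}
\|v_i-\omega_i^k\|_{W^{1,3}}\lesssim R^{1/6}.
\end{equation}
By integrability, each $Z_i\in\mathcal J_i$ is the smooth limit of Jacobi fields $Z_i^k$ of $\omega_i^k$ which depend linearly on $Z_i$.
\medskip

\emph{Step 2: the added fields.} Let $\mathcal K\subset\mathcal J_0\oplus\mathcal J_1$ be a complement of the space of pairs which agree at the node. To $\xi=(Z_0,Z_1)\in\mathcal K$ we assign the field $Y$ which equals $P(v_i)Z_i^k$ on $\Omega_i$.

Functions in $W^{1,2}(\Omega_i)$ extend to $M_i$ with uniform bounds on the norm and on the Dirichlet integral. Indeed, one reflects in the boundary circle and interpolates to the mean over the adjacent annulus. Since $\nabla v_i$ is bounded in $L^3$, the Sobolev and Poincar\'e inequalities and \eqref{eq.core} show that $\|\cdot\|_k$ is uniformly equivalent to the norm of $W^{1,2}(\Omega_0)\oplus W^{1,2}(\Omega_1)$. The set $\{w<\delta\}\cap\Omega_i$ has area $O(\delta^2)$ in $M_i$. So H\"older's inequality gives \eqref{eq.tight2} for all fields $V$ along $u_k$ which jump only on $\partial D$.

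Extend such a field from $\Omega_i$ to $M_i$ and project it by $P(v_i)$. By \eqref{eq.close},
\[
\int_{M_i}q_{v_i}\big(P(v_i)Z_i^k,V\big)=D^2E(\omega_i^k)\big(Z_i^k,P(\omega_i^k)V\big)+O(R^{1/6})|\xi|\|V\|_k .
\]
The first term on the right vanishes. By H\"older's inequality, the disc $M_i\setminus\Omega_i$ contributes $O(R^{1/3})|\xi|\|V\|_k$ to the left hand side. The bilinear form of $Q_k$ therefore satisfies
\begin{equation}\label{eq.almost}
|Q_k(Y,V)|\lesssim R^{1/6}|\xi|\|V\|_k .
\end{equation}

\emph{Step 3: conclusion.} Let $[V]$ be the mean of $V^--V^+$ over $\partial D$. The trace inequality and \eqref{eq.bmo} give $|[V]|\lesssim|\log R|\,\|V\|_k$. On the other hand, $[Y]$ converges to the difference of $Z_1$ and $Z_0$ at the node, which is an injective function of $\xi\in\mathcal K$. For $X\in W^{1,2}(M,u_k^*TN)$ and $Z=X+Y$ we obtain
\[
\|Y\|_k\lesssim|\xi|\lesssim|[Y]|=|[Z]|\lesssim|\log R|\,\|Z\|_k .
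\]
In particular, $Z$ determines $X$ and $\xi$. By \eqref{eq.almost},
\[
|Q_k(Z)-Q_k(X)|=|2Q_k(Y,Z)-Q_k(Y,Y)|\lesssim R^{1/6}|\log R|^2\|Z\|_k^2 .
\]
We add the fields $Y$ to a nonpositive subspace for $D^2E(u_k)$ and apply Proposition \ref{prop.limit}. This gives $\limsup\NI(u_k)+\dim\mathcal K\leq\NI(u_0)+\NI(\omega_1)$, which is \eqref{eq.nodal}.
\end{proof}

\section{Sharpness and failure of the nodal inequality}\label{sec.sharp}
In this section we prove Theorem \ref{main4}. For $\lambda>0$ let $N_\lambda=S^2\times(\R/2\pi\mathbb Z)^{n-2}$ carry the analytic metric
\[
\exp\Big(\lambda\sum_{a=1}^{n-2}(\cos y_a-1)\Big)g_{S^2}+|dy|^2 ,
\]
where $g_{S^2}$ has curvature one. The sphere $\{y=0\}$ is totally geodesic. So every nonconstant holomorphic map $u\colon M\to S^2$ is harmonic as a map into $N_\lambda$.

Its second variation is the direct sum of the second variation in $S^2$ and of $n-2$ copies of the scalar form $\int(|\nabla\phi|^2-\frac\lambda2|\nabla u|^2\phi^2)$. The energy of a map into $S^2$ differs from a positive multiple of $\int|\bar\partial u|^2$ by a topological constant. Hence the first summand is a positive multiple of $\int|\bar\partial X|^2$, and its kernel is $H^0(u^*TS^2)$.

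Let $0=\lambda_0(u)<\lambda_1(u)\leq\cdots$ be the eigenvalues of the problem $-\Delta\phi=\frac{\lambda_j}2|\nabla u|^2\phi$, and let $\mathfrak g$ be the genus of $M$. If $\deg u\geq\mathfrak g$, the Riemann--Roch theorem gives
\begin{equation}\label{eq.formula}
\begin{aligned}
\Ind(u)&=(n-2)\,\#\{j:\lambda_j(u)<\lambda\},\\
\Nul(u)&=4\deg u+2-2\mathfrak g+(n-2)\,\#\{j:\lambda_j(u)=\lambda\}.
\end{aligned}
\end{equation}
We shall use bubbles for which $\lambda_1$ approaches $\lambda$ from below, more slowly than the necks form.

\begin{lemma}\label{lem.family}
For $s>0$ let $f_s(z)=z+s/z$. Then $\lambda_1(f_s)\to0$ as $s\to0$, and $\lambda_2(f_s)>1$ for small $s$.
\end{lemma}
\begin{proof}
Take $n=3$ and any $\lambda\in(0,2)$. As $s\to0$, the maps $f_s$ bubble converge to $z$ and $1/z$. The first nonzero eigenvalue of $S^2$ is $2$, so both limits have index $1$ and nullity $6$. For small $s$, \eqref{eq.lower} gives $\Ind(f_s)\geq2$, and Theorem \ref{main1} gives $\NI(f_s)\leq12$. By \eqref{eq.formula} this forces $\lambda_1(f_s)<\lambda<\lambda_2(f_s)$.
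\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
\emph{The base and the bubble.} Choose a meromorphic function $u_0$ on $M$ of degree at least $\max\{L,2\mathfrak g\}$. After subtracting a regular value, it has $L$ distinct zeros $p_1,\dots,p_L$.

Fix $s_1>0$ such that $\lambda_2(f_s)>1$ for $s\leq s_1$. Then choose $\lambda$ with $0<\lambda<\min\{1,\lambda_1(f_{s_1})\}$ which differs from all $\lambda_j(u_0)$. The eigenvalue $\lambda_1(f_s)$ is continuous in $s$. By Lemma \ref{lem.family} there is a smallest $s_0\in(0,s_1)$ with $\lambda_1(f_{s_0})=\lambda$, and $\lambda_1(f_s)<\lambda$ for $s<s_0$.

For $s$ near $s_0$ let $\beta_s=O_s\circ f_s\circ\psi$. Here $\psi$ is a M\"obius transformation such that the eigenfunction for $\lambda_1(f_{s_0})$ does not vanish at $\psi(\infty)$. The rotation $O_s$ depends continuously on $s$ and is chosen so that $\beta_s(\infty)=0$. Put $\omega=\beta_{s_0}$. By \eqref{eq.formula},
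\begin{equation}\label{eq.values}
\NI(\omega)=10+2(n-2),\qquad\Ind(\beta_s)=2(n-2)\quad\text{for }s<s_0 .
\end{equation}
The values at $\infty$ of the Jacobi fields of $\omega$ span the tangent space of $N_\lambda$. Indeed, rotations give the two directions along $S^2$, and the eigenfunction gives the others.
\medskip

\emph{Gluing.} Let $\mathcal P$ be the polar divisor of $u_0$. Choose holomorphic coordinates $z_i$ centered at $p_i$, and cut-off functions $\chi_i$ equal to $1$ near $p_i$ whose supports are disjoint and avoid $\mathcal P$. The form $\sum_i\beta_s(z_i/\varepsilon)\bar\partial\chi_i$ is $O(\varepsilon)$ in every $C^l$-norm, uniformly in $s$. Since $\deg\mathcal P>2\mathfrak g-2$, we have $H^1(\mathcal O(\mathcal P))=0$. So this form equals $\bar\partial h_{s,\varepsilon}$ for a smooth section $h_{s,\varepsilon}$ of $\mathcal O(\mathcal P)$ of size $O(\varepsilon)$. For small $\varepsilon$ the function
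\[
u_{s,\varepsilon}=u_0+\sum_{i=1}^L\chi_i\,\beta_s(z_i/\varepsilon)-h_{s,\varepsilon}
\]
is meromorphic of degree $\deg u_0+2L$. As $\varepsilon\to0$, it bubble converges to $u_0$ and $L$ copies of $\beta_s$, uniformly for $s$ near $s_0$.
\medskip

\emph{Counting.} Take a sequence $s'_k\uparrow s_0$. Applying \eqref{eq.lower} for each fixed $s'_k$, we can choose $\varepsilon_k\to0$ so that $u_k=u_{s'_k,\varepsilon_k}$ satisfies
\[
\Ind(u_k)\geq\Ind(u_0)+2(n-2)L .
\]
By \eqref{eq.formula} and the choice of $\lambda$ we also have $\Nul(u_k)\geq\Nul(u_0)+8L$. The sequence $u_k$ bubble converges to $u_0$ and $L$ copies of $\omega$, and \eqref{eq.values} gives
\[
\NI(u_k)\geq\NI(u_0)+L\NI(\omega)-2L .
\]
So \eqref{eq.main} is an equality. On each bubble the evaluation of Jacobi fields at the node is surjective, so \eqref{eq.count} is an equality as well. This proves (i).

For (ii), take the example of dimension $n-\kappa+2$ and multiply the target by a flat torus of dimension $\kappa-2$. This increases $\NI$ by $\kappa-2$ for every map involved. The two sides of \eqref{eq.old} then differ by exactly $\kappa L$. All orbits of the isometry group have dimension at least $\kappa$, and Theorem \ref{main2} shows that $\kappa(N)$ is not larger than $\kappa$.
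\end{proof}

\section{The case of conformally invariant variational problems}\label{sec.general}
Let $\varpi$ be a smooth two-form on $N$ and consider
\[
\mathcal E(u)=\frac12\int_M|\nabla u|^2\,dv_g+\int_Mu^*\varpi .
\]
By Gr\"uter's classification \cite{grueter}, this is the general coercive conformally invariant functional of quadratic growth. We define $\NI$ by means of $D^2\mathcal E$. In the definition of $\kappa$ we now use only the isometries of $\tilde N$ which preserve the lift of $d\varpi$, so that still $\kappa\geq2$.

\begin{theorem}
Theorems \ref{main1} and \ref{main2} hold for critical points of $\mathcal E$.
\end{theorem}
\begin{proof}
Regularity and $\varepsilon$-regularity follow from \cite{riviere}, and bubble convergence with the energy identity is proved in \cite{LR}, see also \cite{LS}. It remains to verify Lemma \ref{lem.facts}.

Define $H$ by $\langle H(a,b),e\rangle=d\varpi(a,b,e)$. In a conformal coordinate $z=x+iy$ the Euler--Lagrange equation is
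\[
\nabla^N_xu_x+\nabla^N_yu_y=H(u_x,u_y).
\]
Its right hand side is orthogonal to $u_x$ and $u_y$, which gives (H1).

The integrand of the second variation acquires the terms
\[
(\nabla^N_Xd\varpi)(X,u_x,u_y)+d\varpi(X,\nabla^N_xX,u_y)+d\varpi(X,u_x,\nabla^N_yX).
\]
We include their polarization in $b_u$. They are conformally invariant, satisfy (H2), and contain at most one derivative of $X$, as is needed in the proof of Proposition \ref{prop.limit}. Integration by parts produces an additional boundary term of size $|\nabla u||Y||V|$, which is allowed in (H5). The equation is invariant under conformal maps of the domain and under isometries which preserve $d\varpi$. This gives (H4).

For (H3), consider the metric connection on $u^*TN$ given by
\[
\mathcal D_x=\nabla^N_x+\tfrac12H(u_y,\cdot),\qquad\mathcal D_y=\nabla^N_y-\tfrac12H(u_x,\cdot).
\]
The Euler--Lagrange equation says that $\mathcal D_{\bar z}u_z=0$. The curvature of $\mathcal D$ is
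\[
-\tfrac12H(\nabla^N_xu_x+\nabla^N_yu_y,\cdot)+O(|\nabla u|^2)=O(|\nabla u|^2).
\]
So the proof of (H3) applies with $\mathcal D$ in place of $\nabla^N$.
\end{proof}

\appendix
\section{A weighted Poincar\'e inequality}
Let $F$ be a $W^{1,2}$-function on a closed surface, and write $F_B$ for its mean over a ball $B$. Suppose that $B'\subset B$ are balls of radii $r\leq R$. The Poincar\'e inequality along a chain of balls with doubling radii gives
\begin{equation}\label{eq.bmo}
|F_{B'}-F_B|\lesssim\big(1+\log(R/r)\big)\|\nabla F\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem.poincare}
For $i\in I$ and $F\in W^{1,2}(M,\R^m)$ we have
\[
\int_Mw_i^{1/2}\rho^{-2}\lesssim1,\qquad\int_Mw_i^{1/2}\rho^{-2}|F-F_{B_i}|^2\lesssim\|\nabla F\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
For an integer $s\geq0$ put $R=2^{s+1}r_i$. The set $\{R/2\leq d_i<R\}$ lies in $B=B(p_i,R)$, and on this set
\[
w_i^{1/2}\rho^{-2}\lesssim r_i^{1/2}R^{-1}\sum_{j=0}^L|x-p_j|^{-3/2}.
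\]
The right hand side has $L^{6/5}(B)$-norm $O(r_i^{1/2}R^{-5/6})$, wherever the points $p_j$ lie. By the Sobolev--Poincar\'e inequality and \eqref{eq.bmo},
\[
\|F-F_{B_i}\|_{L^{12}(B)}^2\lesssim R^{1/3}(1+s)^2\|\nabla F\|_{L^2}^2 .
\]
H\"older's inequality shows that our set contributes $O(2^{-s/2})$ to the first integral and $O(2^{-s/2}(1+s)^2)\|\nabla F\|_{L^2}^2$ to the second. Summation over $s$ completes the proof.
\end{proof}

\end{document}
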